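# Two rotations of finite order at a totally real angle: amalgams and higher-rank lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radin and Sadun determined the group generated by two rotations of finite order whose axes are perpendicular, and later whose axes meet at a rational multiple of π. We extend the classification to totally real angles. It holds for all orders when only one prime occurs in the denominator of tr(AB). For prime-power orders it needs no such hypothesis, apart from explicit exceptions at eight angles. We also classify all pairs of rational matrices. Exactly eleven of these generate groups that are not virtually free, and all eleven are irreducible lattices in a product of two trees.

## 1. Introduction

Let $A,B\in SO(3)$ be rotations by $2\pi/p$ and $2\pi/q$, where $p,q\ge2$, about distinct lines $a,b$ meeting at an angle $\theta\in(0,\pi/2]$. Put $G=G(p,q;\theta)=\langle A,B\rangle$. We say that $G$ *is the free product* if the natural map $\mathbb Z_p*\mathbb Z_q\to G$ is an isomorphism. The dihedral group $D_n$ has order $2n$.

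### 1.1 Previous results

Radin and Sadun [RS1] determined $G$ for $\theta=\pi/2$. For $p,q\ge3$ it is the free product exactly when both orders are odd, and otherwise it is an amalgam of finite groups. In [RS2] they gave presentations for all $\theta\in\pi\mathbb Q$. Every relation there follows from identities between half-turns and quarter-turns.

Conway, Radin and Sadun [CRS] then studied *geodetic* angles, those with $\cos^2\theta\in\mathbb Q$. They describe their work as an attempt to classify the relations, and connect these relations with the Platonic solids.

Serre [S2] related the groups of [RS1] to the 2-adic tree. Kato [K] classified the $\ell$-adic triangle groups of Mumford type. Conder and Schillewaert [CS] classified discrete two-generator subgroups of $PSL_2$ over $\ell$-adic fields under restrictions on $\ell$-torsion. They note that the general case is difficult for $\ell=2,3,5$; see [D] for a recent account.

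### 1.2 Three types of triples

Call $\theta$ **totally real** if $\cos\theta$ is algebraic and all its conjugates lie in $[-1,1]$. Equivalently, $e^{i\theta}$ is algebraic and all its conjugates have modulus 1. The real numbers with this property form a $\mathbb Q$-vector space containing $\pi$ and all geodetic angles.

Table 1 lists the triples with $\theta\notin\pi\mathbb Q$ for which $H=G(k,m;\theta)$ is finite, up to interchanging $k$ and $m$. It is checked in §3.

**Table 1.**

| $(k,m)$ | $\cos^2\theta$ | $H$ |
|---|---|---|
| $(3,3)$ | $1/9$ | $A_4$ |
| $(3,3)$ | $5/9$ | $A_5$ |
| $(5,5)$ | $1/5$ | $A_5$ |
| $(2,3)$ | $1/3$ | $A_4$ |
| $(4,3)$ | $1/3$ | $S_4$ |
| $(2,3)$ | $2/3$ | $S_4$ |
| $(2,3)$ | $(3\pm\sqrt5)/6$ | $A_5$ |
| $(2,5)$ | $(5\pm\sqrt5)/10$ | $A_5$ |
| $(3,5)$ | $(5\pm2\sqrt5)/15$ | $A_5$ |

Put $\delta(n)=\prod_{\ell\mid n}\ell^{1/(\ell-1)}$, the product being over primes. Call $(p,q,\theta)$ **standard** if it has at least one of the following types.

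- **Type F:** $\delta(p)\delta(q)\cos^2(\theta/2)$ is not an algebraic integer.
- **Type R:** $\theta\in\pi\mathbb Q$.
- **Type P:** after possibly interchanging $p$ and $q$, Table 1 has a row $(k,m,\theta)$ with $k\mid p$ and $m\mid q$, and at least one of $p=k$, $q=m$, $k=m$ holds.

Let $H$ be $A_4$, $S_4$ or $A_5$, and take an axis about which $H$ has exactly $k$ rotations. For $k\mid n$, let $H[k,n]$ be generated by $H$ and a rotation of order $n$ about that axis.

**Theorem A.** *In type F, $G$ is the free product. In type R, $G$ is conjugate to a subgroup of some $S_4[4,n]$. In type P, $G$ is $H[k,p]$ if $q=m$, is $H[m,q]$ if $p=k$, and is $H[k,\operatorname{lcm}(p,q)]$ if $k=m$. The groups $H[k,n]$ are given in Table 2. In particular, $G$ is virtually free for every standard triple.*

**Table 2.**

| $H$ | $k$ | condition | $H[k,n]$ |
|---|---|---|---|
| $A_4$ | $3$ | none | $A_4*_{\mathbb Z_3}\mathbb Z_n$ |
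| $S_4$ or $A_5$ | $\ge3$ | none | $H*_{D_k}D_n$ |
| any | $2$ | $n\equiv2 \pmod 4$ | $H*_{D_2}D_n$ |
| $A_4$ | $2$ | $4\mid n$ | $S_4*_{D_4}D_n$ |
| $S_4$ | $2$ | $8\mid n$ | $S_4*_{D_4}D_n$ |
| $S_4$ | $2$ | $n\equiv4\pmod 8$ | $S_4*_{D_4}D_n*_{D_4}S_4$ |
| $A_5$ | $2$ | $4\mid n$ | $A_5*_{A_4}S_4*_{D_4}D_n$ |

Together with [RS2], this gives a presentation of $G$ for every standard triple.

### 1.3 New results

The main theorem says that, in wide generality, no other triples occur.

**Theorem B.** *Let $\theta$ be totally real.*

1. *If $\ell^N\operatorname{tr}(AB)$ is an algebraic integer for some prime $\ell$ and some $N\geq 0$, then $(p,q,\theta)$ is standard.*
2. *Let $p$ and $q$ be powers of primes $k$ and $m$. Then $G$ fails to be the free product exactly in the following cases:*
   - *$k=m=2$ and $\theta\in\pi\mathbb Q$;*
   - *$2\in\{k,m\}$ and $\theta=\pi/2$;*
   - *$(k,m,\theta)$ appears in Table 1, in either order.*

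   *The triple is standard, except possibly in the last case when $k\ne m$, $p>k$ and $q>m$.*
3. *For each $N$, only finitely many totally real $\theta$ with $[\mathbb Q(\cos\theta):\mathbb Q]\le N$ occur in a triple not of type F.*
4. *If $\delta(p)\delta(q)<4$, then $G$ is the free product for all but finitely many totally real $\theta$.*

Every rational multiple of $\pi$ satisfies the hypothesis of (1) with $\ell=2$, so (1) covers all the triples of [RS1] and [RS2]. By (2), two rotations of prime order at a totally real angle generate either a finite group or the free product. Part (2) also determines $G$ at every totally real angle when $p,q\le5$.

The next theorem has no hypothesis on the angle. Places are defined in §2.

**Theorem C.** *The group $G$ is discrete at some non-archimedean place if and only if $(p,q,\theta)$ is standard.*

*Let $K$ be any finite extension of any $\mathbb Q_\ell$. A discrete subgroup of $PGL_2(K)$ generated by two nontrivial elements of finite order is cyclic, or is the free product of the two cyclic groups, or is conjugate over $\overline{\mathbb Q}_\ell\cong\mathbb C$ to a group of type R or P.*

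A different kind of group appears at order 6, the first order that is not a prime power.

**Theorem D.**

1. *Suppose $A$ and $B$ have rational matrices in some basis of $\mathbb R^3$, not necessarily orthonormal, and $p\ge q$. Then the triple is standard or is one of these eleven:*

| $(p,q)$ | $\cos^2\theta$ |
|---|---|
| $(6,2)$ | $1/12,\ 1/6,\ 5/12,\ 7/12,\ 5/6,\ 11/12$ |
| $(6,3)$ | $4/9$ |
| $(6,4)$ | $1/12$ |
| $(6,6)$ | $1/36,\ 4/9,\ 25/36$ |

2. *In each of the eleven cases, $G$ is an irreducible cocompact lattice in $PGL_2(\mathbb Q_2)\times PGL_2(\mathbb Q_3)$. It is not virtually free, and each nontrivial normal subgroup has finite index.*
3. *If $\cos^2\theta=1/6$, then*
$$G(6,2;\theta)=\langle\alpha,\beta\mid \alpha^6,\ \beta^2,\ [\beta,\alpha^2\beta\alpha^3\beta\alpha^2]\rangle,$$
*and every finite subgroup of this group is cyclic.*
4. *If $6\mid p$ and $2\mid q$, the totally real angles for which $G$ is not virtually free are dense in $(0,\pi/2]$.*

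Thus the hypotheses of Theorem B(1) and B(2) cannot be dropped. The group in D(3) is not the free product, although it contains no noncyclic dihedral or Platonic group.

**Attribution.** Theorems B, C and D are the contributions of this paper. The type F criterion is a familiar ping-pong argument. The amalgams of Table 2 occur in Kato's list; I prove the table directly because the generators must be identified. The observation that discreteness forces certain powers of $A$ and $B$ to generate a finite group appears in [CS]. I had access only to the abstract and opening of [CRS], so I claim no priority for individual relations or freeness statements at geodetic angles.

## 2. Rotations acting on trees

A **place over $\ell$** is a field isomorphism $\mathbb C\to\overline{\mathbb Q}_\ell$. It induces a valuation $v$ on $\mathbb C$, normalized by $v(\ell)=1$. A complex number is an algebraic integer if and only if its valuation is nonnegative at every place.

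Stereographic projection embeds $SO(3)$ in $PGL_2(\mathbb C)$. At each place, $SO(3)$ therefore acts on a real tree $\mathcal T$. This is the union of the Bruhat–Tits trees of the finite extensions $K/\mathbb Q_\ell$, with edges of length $1/e(K/\mathbb Q_\ell)$. Its points can be viewed as discs $\{z:v(z-z_0)\ge h\}$.

We use the following standard facts [S1].

- Finite groups fix points.
- If $g$, $h$ and $gh$ each fix a point, then $g$ and $h$ fix a common point.
- A finitely generated group lies in some $PGL_2(K)$. It is discrete there if and only if one, equivalently every, point stabilizer is finite.

The two poles of an axis $a$ are the ends of a line $L_a\subset\mathcal T$. For $n\geq 2$ and a primitive $n$-th root of unity $\zeta$, put
$$r(n)=v(1-\zeta)=\begin{cases}\dfrac1{\ell^{j-1}(\ell-1)}&\text{if }n=\ell^j,\\[2mm]0&\text{otherwise.}\end{cases}$$
Put $\rho(n)=v(\delta(n))$. Thus $\rho(n)=r(\ell)$ if $\ell\mid n$, and $\rho(n)=0$ otherwise.

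**Lemma 1.**

1. *A rotation of order $n$ about $a$ fixes exactly the points within distance $r(n)$ of $L_a$.*
2. *If $a$ and $b$ meet at angle $\theta$, the distance between $L_a$ and $L_b$ is*
$$d=\max\{0,-v(\cos^2(\theta/2))\}=\max\{0,-\tfrac12v(\tfrac14\sin^2\theta)\}.$$
3. *A rotation $g$ fixes a point if and only if $v(\operatorname{tr}g)\ge0$.*

*Proof.* Put the poles of $a$ at $0$ and $\infty$.

(1) The rotation $z\mapsto\zeta z$ fixes $L_a$ pointwise. A disc with $h>v(z_0)$ is at distance $h-v(z_0)$ from $L_a$. It is fixed exactly when $v(\zeta-1)+v(z_0)\ge h$.

(2) The line with ends $z_1,z_2$ is at distance $\max\{0,v(1-z_2/z_1)\}$ from $L_a$. The poles of $b$ may be taken to be $z_1=-\cot(\theta/2)$ and $z_2=\tan(\theta/2)$, which gives the first formula. The second follows from $\lambda(1-\lambda)=\frac14\sin^2\theta$, where $\lambda=\cos^2(\theta/2)$.

(3) The map $z\mapsto\mu z$ fixes a point exactly when $v(\mu)=0$. Its trace as a rotation is $1+\mu+\mu^{-1}$. ∎

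In particular,
$$\text{type F holds if and only if } d>\rho(p)+\rho(q)\text{ at some place.}\tag{2.1}$$

**Lemma 2 (ping-pong).** *Let groups $X,Y$ preserve subtrees $T_X,T_Y$. Let $[x,y]$ be a segment meeting $T_X$ only in $x$ and $T_Y$ only in $y$. Suppose an interior point $z$ of the segment has the same stabilizer $C$ in $X$ and in $Y$. Then $\langle X,Y\rangle=X*_CY$, and the stabilizer of $z$ in this group is $C$.*

*Proof.* Let $U_X,U_Y$ be the distinct components of $\mathcal T\setminus\{z\}$ containing $T_X,T_Y$. Take $g\in X\setminus C$ and $\xi\notin U_X$. Geodesics from $\xi$ to $T_X$ pass through $z$, so geodesics from $g\xi$ to $T_X$ pass through $gz$. The distinct points $z$ and $gz$ have the same positive distance from $T_X$, so such a geodesic cannot contain both. Hence $g\xi\in U_X$.

The same holds for $Y$. Every nonempty alternating product of elements of $X\setminus C$ and $Y\setminus C$ therefore moves $z$ into $U_X\cup U_Y$. Both assertions follow. ∎

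**Lemma 3.** *If $\theta$ is totally real, a subgroup of $G$ that fixes a point at every place is finite.*

*Proof.* In suitable coordinates $G\subset SO_3(F)$, where $F$ is generated by the sines and cosines of $\theta$, $2\pi/p$ and $2\pi/q$. This is a totally real number field.

By Lemma 1(3), traces in the subgroup are algebraic integers of $F$. All their conjugates lie in $[-1,3]$, since each embedding of $F$ maps $SO_3(F)$ into $SO(3)$. So only finitely many traces, and hence rotation angles, occur. The subgroup has finite exponent, and is finite by Burnside's theorem. ∎

## 3. Proof of Theorem A

### 3.1 Table 1

A finite rotation group with two distinct axes is dihedral or Platonic. In a dihedral group all angles between axes lie in $\pi\mathbb Q$. In any finite group, the same is true of two axes of even order, since their half-turns generate a dihedral group.

The axes of the cube are spanned by $(1,0,0)$, $(1,1,1)$, $(1,1,0)$ and their signed permutations. The axes of $A_4$ are those of the first two kinds.

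Let $\phi=(1+\sqrt5)/2$. Take the icosahedron whose 5-fold axes are spanned by the cyclic permutations of $(0,\pm1,\phi)$. Its 3-fold axes are spanned by $(\pm1,\pm1,1)$ and the cyclic permutations of $(0,\phi,\pm\phi^{-1})$. Each 2-fold axis is equivalent to a coordinate axis.

Taking inner products shows that every pair involving an axis of odd order either appears in Table 1 or is a perpendicular pair whose other axis has even order. In each row of the table, $4\cos^2\theta$ is not an algebraic integer, so $\theta\notin\pi\mathbb Q$. The group generated is therefore the smallest Platonic group containing the configuration.

### 3.2 Table 2

**Proposition 4.** *Table 2 holds. If $k$ is a power of $\ell$, then $H[k,n]$ is discrete at every place over $\ell$, and fixes a point at every other place.*

*Proof.* Let $R$ be the added rotation and $a$ its axis. Let $H_a$ be the stabilizer in $H$ of the line $a$. It is $D_k$, except that it is $\mathbb Z_3$ when $H=A_4$ and $k=3$.

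At a place not over $\ell$ we have $r(k)=0$. A point fixed by $H$ then lies on $L_a$, so it is also fixed by $R$. From now on, fix a place over $\ell$.

**Case 1: $k\ge3$, or $k=2$ and $4\nmid n$.** Let $\Delta$ be the least distance from $L_a$ to $L_{ha}$, for $h\in H\setminus H_a$. Lemma 1(2) gives:

| $k$ | $\frac14\sin^2\angle(a,ha)$ | $\Delta/2$ | $r(k\ell)$ |
|---|---|---|---|
| 3 | $2/9$ or $1/9$ | $1/2$ | $1/6$ |
| 4 | $1/4$ | $1/2$ | $1/4$ |
| 5 | $1/5$ | $1/4$ | $1/20$ |

For $k\ge3$, choose $\varepsilon$ with $r(k\ell)<\varepsilon<\Delta/2$.

For $k=2$, a product of two half-turns in $H$ has order at most 5. The values of $\frac14\sin^2\angle(a,ha)$ are thus among $1/4$, $3/16$, $1/8$ and $(5\pm\sqrt5)/32$. These have negative valuation, so $\Delta>0$. Choose any $\varepsilon\in(0,\Delta/2)$.

Let $o$ be fixed by $H$, and let $y$ be its projection to $L_a$. The group $Y=H_a\langle R\rangle$, which is $D_n$ or $\mathbb Z_n$, fixes $y$. All the lines $L_{ha}$ are equally far from $o$, so $\operatorname{dist}(o,y)\ge\Delta/2$. Let $z$ be the point of $(o,y)$ at distance $\varepsilon$ from $y$. It is fixed by $H_a$.

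If $h\in H$ fixes $z$, then $\operatorname{dist}(L_a,L_{ha})\le2\varepsilon<\Delta$, so $h\in H_a$. By Lemma 1(1), a power of $R$ fixing $z$ has order dividing $k$, so it too lies in $H_a$. Thus $z$ has stabilizer $H_a$ in both $H$ and $Y$. Lemma 2 gives the amalgam and discreteness.

In the remaining cases $k=2$ and $4\mid n$.

**Case 2: $H=A_4$.** Here $\langle H,R^{n/4}\rangle=S_4$, with $a$ as a 4-fold axis. So $H[2,n]=S_4[4,n]$.

**Case 3: $H=S_4$.** Let $a$ be spanned by $(1,1,0)$. Let $T$ and $R'$ be the rotations by $\pi/4$ and $2\pi/n$ about $(0,0,1)$. The quarter-turns about these two axes generate $H'=THT^{-1}$, and the two axes are equivalent under $H'$. Hence $H[2,n]=\langle H,H',R'\rangle$.

If $8\mid n$, then $T\in\langle R'\rangle$ and the group is $S_4[4,n]$.

Otherwise, consider the homomorphism from $S_4[4,2n]=H*_{D_4}D_{2n}$ onto $\mathbb Z_2$ that kills $H$ and $D_n=\langle D_4,R'\rangle$. It does not kill $T$. By Bass–Serre theory its kernel is $H*_{D_4}D_n*_{D_4}H'$, and this kernel is our group.

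**Case 4: $H=A_5$.** In the coordinates of §3.1, let $a$ be a coordinate axis. Let $S$ be the cube group and put $C=H\cap S=A_4$. Then
$$Y=\langle C,R\rangle=S*_{D_4}D_n$$
is discrete, by Cases 1 and 2.

The axis $a$ is perpendicular to a 3-fold axis $c$ of $H$. Points fixed by $H$ lie on $L_c$, so they are at distance at least 1 from $L_a$. Points fixed by $S$ are within $r(4)=1/2$ of $L_a$. The two fixed sets are therefore disjoint. Let $[o,o']$ be the shortest segment from the first to the second. It is fixed by $C$.

For $z\in[o,o')$, the stabilizer $Y_z$ is finite and contains $C$. Finite subgroups of $Y$ embed in $S_4$ or $D_n$, so $[Y_z:C]\le2$. Hence $Y_z$ lies in the normalizer of $C$ in $SO(3)$, which is $S$. Since $S$ does not fix $z$, we get $Y_z=C$. For interior $z$ we also have $H_z=C$, because $A_4$ is maximal in $A_5$.

Let $y$ be the projection of $o'$ to $L_a$. The set $T_Y=Y\cdot[o',y]$ is a subtree, since $S$ fixes $o'$ and $D_n$ fixes $y$. Each of its points is fixed by a copy of $D_4$ in $Y$. As $C$ contains no $D_4$, the tree $T_Y$ meets $[o,o']$ only in $o'$. Lemma 2, applied to $\{o\}$ and $T_Y$, gives $H[2,n]=H*_CY$ and discreteness. ∎

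### 3.3 The three types

**Type F.** Choose a place as in (2.1). The shortest segment between $L_a$ and $L_b$ contains a point farther than $\rho(p)$ from $L_a$ and farther than $\rho(q)$ from $L_b$. No nontrivial power of $A$ or $B$ fixes this point. By Lemma 2, $G$ is the free product and is discrete.

**Type R.** Let $a$ be the first coordinate axis, and obtain $b$ by rotating $a$ through $\theta$ about the third. Choose a multiple $n$ of $4pq$ with $n\theta\in2\pi\mathbb Z$. The group $S_4[4,n]$ contains the rotations by $2\pi/n$ about all three coordinate axes, so it contains $G$.

**Type P.** Here $G$ contains $H=\langle A^{p/k},B^{q/m}\rangle$. If $q=m$, then $G=\langle H,A\rangle$, and the case $p=k$ is symmetric. If $k=m$, the axes $a,b$ are equivalent under $H$. Then $G$ is generated by $H$ and rotations of orders $p$ and $q$ about $a$.

Amalgams of finite groups, and their subgroups, are virtually free. This proves Theorem A. It also shows that $G$ is discrete at some place for every standard triple. ∎

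## 4. Proofs of Theorems B and C

**Lemma 5.** *Suppose that, at some place, any nontrivial powers $A^i,B^j$ with a common fixed point generate a finite group. Then the triple is standard.*

*Proof.* Let the place lie over $\ell$, and suppose the triple has neither type F nor type R. Put $A'=A^{p/\ell}$ if $\ell\mid p$, and $A'=A$ otherwise. Define $B'$ similarly.

The fixed sets of $A'$ and $B'$ are the neighbourhoods of $L_a$ and $L_b$ of radii $\rho(p)$ and $\rho(q)$. They meet, by (2.1). So $\langle A',B'\rangle$ is finite, and the orders $k,m$ of $A',B'$ form a row of Table 1 with $\theta$.

If $\ell\nmid p$, then $p=k$. If $\ell\nmid q$, then $q=m$. Otherwise $k=m=\ell$. The triple therefore has type P. ∎

**Proof of B(1).** At a place not over $\ell$, the product $AB$ fixes a point by Lemma 1(3). Hence $G$ fixes a point there.

Since $\cos\theta$ is algebraic, $d$ takes finitely many values at the places over $\ell$. Choose a place where it is largest. Suppose powers $A^i,B^j$ of orders $p',q'>1$ have a common fixed point there. Then $d\le r(p')+r(q')$.

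The right side is the same at all places over $\ell$, so the inequality holds at all of them. Thus $\langle A^i,B^j\rangle$ fixes a point at every place, and it is finite by Lemma 3. Now apply Lemma 5. ∎

**Proof of B(2).** Put $A'=A^{p/k}$ and $B'=B^{q/m}$. At every place, $r(k)=\rho(p)$ and $r(m)=\rho(q)$.

If $\langle A',B'\rangle$ is infinite, Lemma 3 gives a place where $A'$ and $B'$ have no common fixed point. There $d>\rho(p)+\rho(q)$, so the triple has type F.

If $\langle A',B'\rangle$ is finite, then $G$ is not the free product. By §3.1 this happens exactly in the three listed cases. The first two have type R. The third has type P when $k=m$, $p=k$ or $q=m$. ∎

**Proof of B(3).** Suppose the triple is not of type F, and put $\lambda=\cos^2(\theta/2)$. If $v(\lambda)<0$ at a place over $\ell$, then
$$1/N\le -v(\lambda)\le 2/(\ell-1).$$
So $\ell\le2N+1$ and $v(\lambda)\ge-2$. It follows that $((2N+1)!)^2\lambda$ is an algebraic integer. Its degree and its conjugates are bounded in terms of $N$, which leaves finitely many possibilities. ∎

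**Proof of B(4).** Put $\delta=\delta(p)\delta(q)$, and suppose the triple is not of type F. Let $\lambda_1,\dots,\lambda_N\in[0,1]$ be the conjugates of $\lambda$. The inequality $v(\lambda)\ge-v(\delta)$ holds at every place, and $v(\delta)$ depends only on $\ell$. So every $\delta\lambda_i$ is an algebraic integer.

The product $\prod_{i\ne j}\delta(\lambda_i-\lambda_j)$ is therefore a nonzero algebraic integer. Some power of it is rational, so its absolute value is at least 1. The transfinite diameter of $[0,1]$ is $1/4$, so
$$1\le\prod_{i\ne j}\delta|\lambda_i-\lambda_j|\le(\delta/4+o(1))^{N(N-1)}\qquad(N\to\infty).$$
This is Fekete's classical argument. It bounds $N$ when $\delta<4$, and B(3) finishes the proof. ∎

**Proof of Theorem C.** Standard triples give discrete groups by §3.3. The converse follows from Lemma 5, because point stabilizers in a discrete group are finite.

Now let $A,B\in PGL_2(K)$ have finite orders $p,q\geq2$ and generate a discrete group. Each has two fixed points on $\mathbb P^1$, hence a line in $\mathcal T$, and Lemma 1(1) applies. If these lines are farther apart than $\rho(p)+\rho(q)$, Lemma 2 gives the free product.

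Otherwise, the elements $A',B'$ defined in Lemma 5 fix a common point and so generate a finite group. Identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$, and conjugate this finite group into $SO(3)$. The elements $A,B$ have finite order and the same fixed points on $\mathbb P^1$ as $A',B'$, so they too become rotations. If their axes coincide, the group is cyclic. If not, the proof of Lemma 5 gives type R or P. ∎

## 5. Proof of Theorem D

### 5.1 Reduction to eleven triples

For a rational pair all traces are rational, so $p,q\in\{2,3,4,6\}$. If $p\ge q$ and $p\ne6$, we will apply Theorem B(2). First note that
$$1+\operatorname{tr}(AB^{\pm1})=4\Big(\cos\frac\pi p\cos\frac\pi q\mp\sin\frac\pi p\sin\frac\pi q\cos\theta\Big)^2.$$
Taking the sum and the difference gives
$$\cos^2\theta\in\mathbb Q,\qquad \sin\frac{2\pi}p\,\sin\frac{2\pi}q\,\cos\theta\in\mathbb Q.\tag{5.1}$$
In particular $\theta$ is totally real, and B(2) shows that the triple is standard when $p\ne6$.

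Let $p=6$, and suppose the triple is not of type F. Then $v(\frac14\sin^2\theta)\ge-2\rho(6)-2\rho(q)$ at every place. Together with (5.1), this leaves:

- $q=2$ and $12\cos^2\theta\in\{0,1,\dots,11\}$;
- $q=3$ and $3\cos\theta\in\{0,1,2\}$;
- $q=4$ and $12\cos^2\theta\in\{0,1,4,9\}$;
- $q=6$ and $6\cos\theta\in\{0,1,\dots,5\}$.

Among these, the triples with $\cos^2\theta\in\{0,\frac14,\frac12,\frac34\}$ have type R. Those with $\cos^2\theta\in\{\frac19,\frac13,\frac23\}$ have type P. The eleven listed triples remain, which proves D(1).

### 5.2 Quaternion orders

Write $[x]$ for the rotation given by conjugation by a nonzero quaternion $x$, and $\operatorname{N}(x)=x\bar x$ for its norm. We use standard facts about quaternion orders [V].

Suppose $x,y$ do not commute, and $x,y,xy$ have traces and norms in $\mathbb Z$. Then $O=\mathbb Z+\mathbb Zx+\mathbb Zy+\mathbb Zxy$ is an order in a definite quaternion algebra $\mathcal B$ over $\mathbb Q$. Its reduced discriminant is $\operatorname{N}(xy-yx)$.

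If this discriminant is prime to 6, then $O\otimes\mathbb Z_\ell\cong M_2(\mathbb Z_\ell)$ for $\ell=2,3$. So $\mathcal B^\times/\mathbb Q^\times$ embeds in $PGL_2(\mathbb Q_2)\times PGL_2(\mathbb Q_3)$. It acts on $T_2\times T_3$, where $T_\ell$ is the $(\ell+1)$-regular tree. The order determines a vertex $o=(o_2,o_3)$, with these properties:

- An element $x\in O\setminus\ell O$ moves $o_\ell$ through $v_\ell(\operatorname{N}(x))$ edges.
- Units at $\ell$ act on the neighbours of $o_\ell$ as their reductions act on $\mathbb P^1(\mathbb F_\ell)$.
- In $\Lambda=O[1/6]^\times/\mathbb Z[1/6]^\times$, the stabilizer of $o$ is the finite group $O^\times/\{\pm1\}$.

The group $\Lambda$ is an irreducible cocompact $S$-arithmetic lattice. A subgroup with finitely many vertex orbits on $T_2\times T_3$ has finite index in it.

Every subgroup of $\mathcal B^\times/\mathbb Q^\times$ commensurable with $\Lambda$ is again such a lattice. It is one-ended, so it is not virtually free. Margulis's normal subgroup theorem [M] says that a normal subgroup of an irreducible $S$-arithmetic lattice of total rank at least 2 is central or has finite index. Here the centre is trivial. To prove D(2), it therefore suffices to prove commensurability with some $\Lambda$.

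### 5.3 Discriminant 5 and the proof of D(3)

Take pure quaternions $u,t$ with $\operatorname{N}(u)=3$, $\operatorname{N}(t)=2$ and inner product $u\cdot t=1$. Their angle has $\cos^2\theta=1/6$. Put
$$w=\tfrac12(1+u),\qquad s=tut^{-1}=t-u,\qquad A=[3+u],\qquad B=[t].$$
Then $A^2=[w]$, $A^3=[u]$ and $BA^3B=[s]$. Using $ut+tu=-2$, we compute $wtw=t-w$ and $wuw=-(3+u)/2$. Hence
$$wsw=1+t.\tag{5.2}$$
So $A^2BA^3BA^2$ commutes with $B$.

The order $O=\mathbb Z[w]+\mathbb Z[w]t$ has reduced discriminant 5, and $G\subset\Lambda$. The component of $t$ perpendicular to $u$ has norm $5/3$. Therefore $\operatorname{N}(z_1+z_2t)\ge\frac53\operatorname{N}(z_2)$ for $z_1,z_2\in\mathbb Z[w]$. It follows that $O^\times=\langle w\rangle$, so the stabilizer of $o$ is $\langle A^2\rangle$.

**Transitivity.** The element $w$ is nonscalar modulo 2 and modulo 3, and $[w]$ has order 3. So it acts as a 3-cycle on the neighbours of $o_2$, and also on those of $o_3$.

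The three neighbours of $o$ in the $T_2$ direction are thus $w^eto$, for $e=0,1,2$. The elements $u,s\in O$ have norm 3, and $w$ fixes $uo$. Also $so\ne uo$, because $\bar us$ has trace $-4$ and so is not in $3O$. The four neighbours in the $T_3$ direction are therefore $uo$ and the three points $w^eso$.

Every neighbour of $o$ lies in $Go$. Hence $G$ is vertex-transitive, and $G=\Lambda$.

**The presentation.** Let $\widetilde G$ be the group presented in D(3). By (5.2) it maps onto $G$. Put
$$\sigma=\beta\alpha^3\beta,\qquad\gamma=\alpha^2\sigma\alpha^2,\qquad Z=\langle\alpha^2\rangle.$$
Form a graph on $\widetilde G/Z$ by joining $gZ$ to $gxZ$ for the seven elements
$$x=\alpha^{2e}\beta,\quad\alpha^3,\quad\alpha^{2e}\sigma\qquad(e=0,1,2).$$
The union of the seven cosets $xZ$ is invariant under inversion and under left multiplication by $Z$, so the graph is well defined. It is connected. By the description of the neighbours of $o$, the map $gZ\mapsto go$ is a covering of the 1-skeleton of $T_2\times T_3$.

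The identity $\beta x'=x\beta$ holds in $\widetilde G$ for
$$(x,x')=(\alpha^3,\sigma),\quad(\sigma,\alpha^3),\quad(\gamma,\gamma),\quad(\gamma^{-1},\gamma^{-1}).$$
Each pair gives a closed path $Z,\ \beta Z,\ x\beta Z,\ xZ,\ Z$. These four paths lift the boundaries of the four squares containing the edge $[o,Bo]$. Their translates by $Z$ lift all twelve squares at $o$.

By equivariance, every lift of every square boundary is closed. Since $T_2\times T_3$ is simply connected, the covering is a bijection. The kernel of $\widetilde G\to G$ therefore lies in $Z$, and so it is trivial.

**Finite subgroups.** The algebra $\mathcal B$ ramifies at 5. The group $\Lambda$ embeds in $(O\otimes\mathbb Z_5)^\times/\mathbb Z_5^\times$, which maps onto the cyclic group $\mathbb F_{25}^\times/\mathbb F_5^\times$ with pro-5 kernel. No rational $3\times3$ matrix has order 5. So every finite subgroup of $\Lambda$ embeds in this cyclic group. This proves D(3).

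### 5.4 Subgroups in discriminant 5

Put $C=BAB$, whose axis is spanned by $s$. Since $u\cdot s=-2$, we have $\langle A,C\rangle=G(6,6;\arccos\frac23)$. This group has index at most 2 in $\Lambda$.

Write $x=A^2$, $y=A^3$, $X=C^2$ and $Y=C^3$. The commutation relation becomes
$$xYx=XyX.\tag{5.3}$$
So $Y\in\langle A,X\rangle$, and $G(6,3;\arccos\frac23)=\langle A,X\rangle=\langle A,C\rangle$.

The angle between $u$ and its image under $X$ has cosine $\frac49-\frac12\cdot\frac59=\frac16$. Thus $P=\langle A,XAX^{-1}\rangle$ is $G(6,6;\arccos\frac16)$. We show that $P$ has index at most 8 in $\langle A,C\rangle$.

Label the right cosets $P,PX,PX^2,PY,PXY,PX^2Y$ by $1,\dots,6$. Define the cosets $7=5y$ and $8=4y$. We do not need these cosets to be distinct. The element $A$ fixes 1 and 2. On the first six labels, $X$ acts as $(1\,2\,3)(4\,5\,6)$ and $Y$ acts as $(1\,4)(2\,5)(3\,6)$.

Apply (5.3) to the cosets in the following order.

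- At 1 it gives $4x=3$.
- At 3 it gives $3x=5$. Hence $5x=4$.
- At 2 it gives $3y=6$. Since $x$ and $y$ commute, $6x=7$, $7x=8$ and $8x=6$.
- At 4 it gives $7X=7$.
- At 7 it gives $8Y=8$.
- At 8 it gives $8X=8$.
- At 6 it gives $7Y=7$.

These cosets are therefore permuted by $A$ and $C$, which proves the index bound.

### 5.5 Discriminant 11

Now take pure quaternions $u,i$ with $\operatorname{N}(u)=3$, $\operatorname{N}(i)=1$ and $u\cdot i=1/2$. Their angle has $\cos^2\theta=1/12$. Put
$$w=\tfrac12(1+u),\qquad A=[3+u],\qquad B=[1+i].$$
The order $O=\mathbb Z[i]+\mathbb Z[i]u$ has reduced discriminant 11, and its group $\Lambda$ contains $G(6,4;\theta)=\langle A,B\rangle$. We show that the subgroup $P=\langle A,B^2\rangle=G(6,2;\theta)$ already has finite index in $\Lambda$.

**The tree $T_2$.** The element $1+u\in O\setminus2O$ has norm 4, so $A^2=[w]$ moves $o_2$ through two edges. As $A^2$ has order 3, it fixes the midpoint $\nu$ and permutes the three neighbours of $\nu$ transitively.

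The element $wi$ has norm 1 and trace $-1/2$, so it fixes no vertex. Hence $B^2=[i]$ does not fix $\nu$. It does fix $o_2$ and its neighbour $Bo_2$. The three neighbours of $o_2$ are therefore $Bo_2$, $\nu$ and $B^2\nu$. It follows that $\langle A^2,B\rangle$ has at most two vertex orbits on $T_2$. This group fixes $o_3$.

The characteristic equation of $wi$ gives $(wi)^3=\frac12-\frac34wi$, so $iwiwi=\frac14(1-u-3i)$. Using $uiu^{-1}=u/3-i$ and $ui+iu=-1$, we find
$$u(iwiwi)u^{-1}=\tfrac14(1-2u+3i)=\tfrac12(1+i)\bar w(1+i).$$
Thus $BA^{-2}B\in P$. So $P$ contains $\langle A^2,B^2,BA^2B^{-1}\rangle$, which has index at most 2 in $\langle A^2,B\rangle$. The stabilizer of $o_3$ in $P$ consequently has finitely many vertex orbits on $T_2$.

**The tree $T_3$.** On the four neighbours of $o_3$, the element $A^2$ acts as a 3-cycle. The element $B^2$ fixes none of them, since $-1$ is not a square modulo 3. Together they act transitively. Since $A^3=[u]$ moves $o_3$ to a neighbour, $P$ is vertex-transitive on $T_3$.

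So $P$ has finitely many vertex orbits on $T_2\times T_3$, as required. Its subgroup $\langle A,B^2AB^2\rangle$ has index at most 2. The two axes of this subgroup are spanned by $u$ and $i-u$, so it is $G(6,6;\arccos\frac56)$.

### 5.6 Completion of the proof

We have realized $G(6,6;\psi)$ as a lattice for $\cos\psi=\frac16,\frac23,\frac56$. In each case the axes are spanned by pure quaternions $u,u'\in\mathcal B$ of norm 3.

Each half-turn $[u\pm u']\in\mathcal B^\times/\mathbb Q^\times$ interchanges the two axes. Adjoining one of them gives an overgroup of index at most 2, namely $G(6,2;\theta)$ with $\cos^2\theta=(1\pm\cos\psi)/2$. This yields all six triples with $(p,q)=(6,2)$ and completes D(2).

For D(4), put $\theta_0=\arccos(1/\sqrt6)$. The angles $\theta=(\theta_0+j\pi)/N$, for integers $j$ and $N\ge1$, are totally real and dense. The half-turns $A^{p/2}$ and $B^{q/2}$ generate the half-turns about all lines in the plane of $a,b$ whose angle from $a$ is an integer multiple of $\theta$. Taking the multiple $N\theta$ shows that $G$ contains $G(6,2;\theta_0)$. Hence $G$ is not virtually free. ∎

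## 6. What remains open

The nonstandard triples are not classified here, apart from the rational pairs of Theorem D.

For such a triple with $\theta$ totally real, Lemma 3 shows that $G$ is discrete in a finite product of groups $PGL_2(K)$. Theorem C shows that it is discrete in none of the factors. Proving one of these groups virtually free would therefore give a discrete free subgroup of such a product whose projections to the factors are all nondiscrete. The existence of discrete free subgroups with dense projections is an open question of Benoist; see [N, §4].

## References

[CRS] J. H. Conway, C. Radin, L. Sadun, *Relations in SO(3) supported by geodetic angles*, Discrete Comput. Geom. 23 (2000), 453–463.

[CS] M. J. Conder, J. Schillewaert, *Discrete two-generator subgroups of PSL₂ over non-archimedean local fields*, arXiv:2208.12404.

[D] Y. Du, *Two-generator discrete and faithful subgroups of tree automorphisms*, arXiv:2606.06824.

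[K] F. Kato, *p-adic Schwarzian triangle groups of Mumford type*, arXiv:math/9908174.

[M] G. A. Margulis, *Discrete Subgroups of Semisimple Lie Groups*, Springer, 1991, Chapters IV and VIII.

[N] *Nonarchimedean discrete groups and quasi-isometric doubles of free groups*, arXiv:2610.16291.

[RS1] C. Radin, L. Sadun, *Subgroups of SO(3) associated with tilings*, J. Algebra 202 (1998), 611–633.

[RS2] C. Radin, L. Sadun, *On 2-generator subgroups of SO(3)*, Trans. Amer. Math. Soc. 351 (1999), 4469–4480.

[S1] J.-P. Serre, *Trees*, Springer, 1980.

[S2] J.-P. Serre, *Le groupe quaquaversal, vu comme groupe S-arithmétique*, Oberwolfach Reports 6 (2009).

[V] J. Voight, *Quaternion Algebras*, Springer, 2021.
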